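\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
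\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Foliations and the growth of algebraic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Darboux--Jouanolou theorem, a foliation of codimension one with infinitely many algebraic leaves has a rational first integral. This fails in higher codimension, and we prove a quantitative replacement, valid for any rank, any codimension and arbitrary singularities. If the Zariski closure of a very general leaf exceeds the leaf by $t\geq 1$ dimensions, then all the algebraic leaves of degree at most $D$ lie on one hypersurface of degree $O(D^{1+1/t})$. There is a similar statement for invariant subvarieties of any dimension, and all the exponents are optimal. We deduce that the maximal families of algebraic leaves of degree at most $D$ which have codimension $c$ are of total degree $O(D^{2c})$. As a result, the Zeta function counting the isolated algebraic trajectories of a one dimensional foliation converges on the unit disc, and either is rational or has a natural boundary. For one dimensional foliations on $\PP^n$ with simple zeros, we bound the dimension of the Zariski closure of all the algebraic trajectories in terms of the eigenvalues, and we prove that their degrees are bounded as soon as no zero has three positively commensurable eigenvalues.
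\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \cite{TV}, To\"en and Vezzosi propose an enumerative geometry of the algebraic trajectories of a vector field, based on moduli of invariant stable maps. They gather their numbers in a Zeta function, ask whether it is rational, and indicate how to pass from vector fields to one dimensional foliations. Their moduli stacks are proper in each degree, but properness says nothing about what happens when the degree grows. The subject of this paper is the question on which any such generating series depends: \emph{how many algebraic leaves of degree at most $D$ can a foliation have?}\\

In codimension one the answer is classical. There are finitely many algebraic leaves, or else there is a rational first integral (Darboux, Jouanolou \cite{Jo}). In higher codimension there is no such alternative. A quadratic vector field on $\CC^3$ can have infinitely many isolated algebraic trajectories (see \S\ref{seczeta}). Algebraic leaves can even be Zariski dense when there is no first integral at all, as the torsion sections in Manin kernels show (see \cite{BLLM}). We will see that what forces first integrals is the \emph{speed} at which algebraic leaves become Zariski dense, and we will determine the exact thresholds.

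Let $\F$ be a foliation of rank $r$ on a projective variety $X$ of dimension $n$. Let $e$ be the dimension of the Zariski closure of a very general leaf, so that $n-e$ is the transcendence degree of the field of rational first integrals. For $k\geq r$, let $\omega_k(D)$ be the least degree of a hypersurface which does not contain $X$, but contains all the invariant subvarieties of dimension at most $k$ and degree at most $D$. Our first result (Theorem \ref{tA}) is that, for $k<e$,
$$\omega_k(D)\ \leq\ C\cdot D^{\frac{e-r+1}{e-k}}.$$
The exponent cannot be lowered for any value of $(r,k,e)$ (Theorem \ref{tsharp}). In particular, if $\omega_r(D)/D^{2}$ is unbounded then $\F$ is algebraically integrable, and slower rates of growth guarantee a prescribed number of first integrals (Corollary \ref{cJ}).

We then count the loci on which leaves are less transcendental than they are in general. For algebraic leaves, the result (Theorem \ref{tB}) is that the maximal subvarieties swept out by algebraic leaves of degree at most $D$, and of codimension $c$ in $X$, have total degree at most $C\cdot D^{2c}$. The growth is thus always polynomial, whereas the periodic orbits of a real flow often grow exponentially. For instance, in a one parameter family of foliations whose generic member is not algebraically integrable, only $O(D^2)$ members are integrable with leaves of degree at most $D$, and this is optimal (Corollary \ref{cfam}). Another consequence is that the Euler product over the isolated algebraic trajectories of any one dimensional foliation converges on the unit disc, and is either rational or has the unit circle as a natural boundary (Theorem \ref{tzeta}). This product counts curves of all genera without weights. It is a counterpart of the series of \cite{TV}, and not that series itself.

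Much more is true for one dimensional foliations on $\PP^n$ with simple zeros. Let $\delta$ be the largest number of eigenvalues, at one zero, whose ratios are positive rational numbers. We prove (Theorem \ref{tC}) that \emph{all} the algebraic trajectories lie in a closed subset of dimension at most $\delta$, and that their degrees are bounded when $\delta\leq 2$.\\

\textbf{Earlier work and methods.} The usual way to confine the invariant subvarieties of bounded degree is to take a Wronskian, the extactic divisor of Lagutinskii and Pereira \cite{Pe}. For a vector field this gives the square of our bound. We replace the determinant by a Pad\'e approximation of the generic leaf, obtained from Siegel's lemma over the coordinate ring. This is the method of Thue and Siegel. It has been applied to vector fields in the theory of multiplicity estimates (\cite{Ne,Bi}), and the formal leaf through the generic point is the main object in the algebraicity theorems of \cite{BM,Bos}. Optimality is proved by reduction modulo a well chosen prime. The induction in Section \ref{seccount} is close in spirit to the one used by Amoroso and Viada \cite{AV} for points of small height. In Section \ref{secsimple} we combine a residue formula of Camacho--Sad type (\cite{CS,LS}) with an interpolation argument of the kind McQuillan uses to show that curves cannot concentrate on a canonical singularity (\cite{Mc1,Mc2}). The case $\delta=1$ is that of \cite{LS}, and the model for the statement is Carnicer's theorem \cite{Carn} in the plane.\\

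\textbf{What is not proved.} The most important open question in this circle of ideas is Poincar\'e's: to decide whether a given foliation is algebraically integrable. It has recently been solved on surfaces by Huang, Liu and Zhang \cite{HLZ}. We do not solve it in higher dimension. We also do not know whether the exponent $2c$ is optimal when $c\geq 2$ (our examples reach $c+1$), nor whether degrees are bounded when $\delta\geq 3$.\\

The classical results that we quote are stated in the Appendix.\\

\textbf{Conventions.} We work over $\CC$. Varieties are reduced and irreducible, and subvarieties are closed. Throughout, $X$ is a variety of dimension $n$ with a fixed projective embedding, which is used to measure degrees. A \emph{foliation} $\F$ of rank $r\geq 1$ on $X$ is an involutive subbundle of the tangent bundle of a smooth dense open subset $X^\circ\subset X$. A subvariety is \emph{invariant} if it meets $X^\circ$ and its ideal is stable under the local sections of $\F$. An \emph{algebraic leaf} is an invariant subvariety of dimension $r$. When $r=1$ we also call it an \emph{algebraic trajectory}. The letter $D$ is a positive integer, and $C$ denotes positive constants, independent of $D$, which may change from line to line.

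\section{Invariant subvarieties and first integrals}

In this section we introduce the subvarieties to be counted, and we explain how to replace a foliation of any rank by a single vector field.

\subsection{Recollections on first integrals}

Let $Z\subset X$ be invariant, and let $K^{\F}\subset K=\CC(Z)$ be the field of rational functions killed by $\F$. We set
$$e(Z):=\trdeg (K/K^{\F}).$$
The field $K^{\F}$ is algebraically closed in $K$, and so corresponds to a rational map $Z\dashrightarrow B$ with irreducible general fibres. The closures of the general fibres are invariant subvarieties of dimension $e(Z)$, all of the same degree, which we denote by $\ell(Z)$. A very general one is the Zariski closure of a leaf (see \cite{Bon}). We have $e(Z)\geq r$, and when equality holds we say that $\F$ is \emph{algebraically integrable} on $Z$.

\begin{df}\label{dspecial}
Let $k\geq r$. A subvariety of $X$ is \emph{$k$-special} if it is maximal among the invariant subvarieties $Z$ with $e(Z)\leq k$. An algebraic leaf is \emph{isolated} if it is $r$-special.
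\end{df}

The $r$-special subvarieties are thus the maximal subvarieties $Z$ swept out by algebraic leaves, and $\ell(Z)$ is then the degree of the general leaf in $Z$.

\subsection{Charts}\label{seccharts}

\begin{df}
A \emph{chart} consists of a non-empty affine open subset $U\subset X^\circ$, a closed embedding $(x_1,\dots,x_N):U\hookrightarrow\Aff^N$, and a basis $v_1,\dots,v_r$ of $\F_{|U}$ such that $v_i(x_j)=\delta_{ij}$ for $i,j\leq r$.
\end{df}

Finitely many charts cover $X^\circ$. In a chart the $v_i$ commute, because $[v_i,v_j]$ is a section of $\F$ which kills $x_1,\dots,x_r$. We lift the $v_i$ to derivations of $\CC[x_1,\dots,x_N]$, and we let $d\geq 1$ be a bound for the degrees of their coefficients. Note that $x_1,\dots,x_r$ are algebraically independent on any invariant subvariety of $U$.

Inside a chart, degrees are measured in $\Aff^N$. This only affects constants. Indeed, by B\'ezout's theorem, the degree of a subvariety of $U$ and the degree of its closure in $X$ differ by a bounded factor. Moreover, if $R$ is a polynomial of degree at most $a\geq 1$ which is non-zero on $U$, then $\{R=0\}\cup(X\setminus U)$ lies in a projective hypersurface of degree at most $Ca$ which does not contain $X$.

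\subsection{Reduction to one vector field}

Let $K$ be a field of characteristic zero with commuting derivations $v_1,\dots,v_r$ and field of constants $K_0$. The Taylor morphism is the morphism of $K_0$-algebras
$$\tau:K\longrightarrow K[[t_1,\dots,t_r]],\qquad \tau(f)=\sum_{I}v^I(f)\,\frac{t^I}{I!}.$$

\begin{lem}\label{ltaylor}
The transcendence degree over $K$ of the field generated by $K$ and $\tau(K)$ is $\trdeg(K/K_0)$.
\end{lem}

\textit{Proof.} By considering monomials, it is enough to show that if $f_1,\dots,f_m$ are linearly independent over $K_0$, then the $\tau(f_\alpha)$ are linearly independent over $K$. If not, take a relation $\sum c_\alpha\tau(f_\alpha)=0$ with as few terms as possible, and with one coefficient equal to $1$. It means that $\sum c_\alpha v^I(f_\alpha)=0$ for all $I$. Applying $v_i$ we get $\sum v_i(c_\alpha)v^I(f_\alpha)=0$ for all $I$, which is a shorter relation. Therefore all the $c_\alpha$ lie in $K_0$, and $I=0$ gives a contradiction. \hfill $\Box$\\

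Now let $Z$ be an invariant subvariety of a chart. On $Z\times\Aff^r$, with coordinates $u_1,\dots,u_r$ on the second factor, we consider the vector field
$$v:=u_1v_1+\dots+u_rv_r.$$
Its trajectories are the curves in the leaves of $\F$ which are sent to straight lines by $(x_1,\dots,x_r)$. The next lemma says that they are as transcendental as they can be.

\begin{lem}\label{lline}
Let $K'=\CC(Z\times\Aff^r)$, and let $K'_0\subset K'$ be the kernel of $v$. Then $\trdeg(K'/K'_0)=e(Z)-r+1$.
\end{lem}

\textit{Proof.} Let $K=\CC(Z)$, and let $\tau':K'\to K'[[t]]$ be the Taylor morphism of $v$. Its restriction to $K$ is $\tau$ followed by the embedding $K[[t_1,\dots,t_r]]\hookrightarrow K'[[t]]$ sending $t_i$ to $u_it$. By Lemma \ref{ltaylor}, the subfield $E\subset K'((t))$ generated by $K$ and $\tau'(K)$ therefore has transcendence degree $e(Z)$ over $K$.

As $E$ contains $u_it=\tau'(x_i)-x_i$ for $i\leq r$, the field generated by $K'$ and $\tau'(K')$ is $E(u_1)$. The automorphisms $(u,t)\mapsto(\lambda u,\lambda^{-1}t)$, for $\lambda\in\CC^*$, fix $E$, and give $u_1$ infinitely many conjugates. So $u_1$ is transcendental over $E$, and $E(u_1)$ has transcendence degree $e(Z)+1-r$ over $K'$. We conclude by applying Lemma \ref{ltaylor} to $(K',v)$. \hfill $\Box$

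\section{An auxiliary hypersurface}

We now construct a hypersurface of small degree through all the invariant subvarieties of bounded degree. It will be essential in Section \ref{seccount} that the construction can be carried out on any invariant subvariety $Z$, with constants that do not depend on $Z$.

\subsection{Siegel's lemma}

Let $A$ be a non-zero quotient of a polynomial ring in $s$ variables, and let $A_{\leq a}$ be the image of the polynomials of degree at most $a$.

\begin{lem}\label{lsiegel}
Let $b\geq 1$ and $M\geq 3M'>0$. A homogeneous system of $M'$ linear equations in $M$ unknowns, with coefficients in $A_{\leq b}$, has a non-zero solution with entries in $A_{\leq sb}$.
\end{lem}

\textit{Proof.} Put $h(a)=\dim A_{\leq a}$. We claim that $h(a)/\binom{a+s}{s}$ is non-increasing. After homogenizing and passing to an initial ideal, this ratio is the probability that a uniformly chosen monomial of degree $a$ in $s+1$ variables lies outside a given monomial ideal. Choose a monomial $x^\alpha$ of degree $a+1$ uniformly, and divide it by $x_i$ with probability $\alpha_i/(a+1)$. The result is uniformly distributed in degree $a$, and it lies outside the ideal if $x^\alpha$ does. This proves the claim.

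For $a=sb$ we obtain $h(a+b)/h(a)\leq(1+b/a)^s<3$. The linear map $A_{\leq a}^{M}\to A_{\leq a+b}^{M'}$ given by the system thus has a non-zero kernel. \hfill $\Box$

\subsection{The construction}

We fix a chart, with $N$ and $d$ as in \S\ref{seccharts}, and we put $C_0:=3N(d+1)(6N)^N$.

\begin{prop}\label{pkey}
Let $Z\subset U$ be an invariant subvariety, let $e=e(Z)$, and let $r\leq k<e$. There is a polynomial $R\in\CC[x_1,\dots,x_N]$, with
$$\deg R\leq C_0\,D^{\frac{e-r+1}{e-k}},$$
which is non-zero on $Z$ and vanishes on all the invariant subvarieties $Y\subset Z$ with $\dim Y\leq k$ and $\deg Y\leq D$.
\end{prop}

\textit{Proof.} Set $\epsilon=e-r+1$ and $\kappa=k-r+1$, so that $1\leq\kappa<\epsilon\leq N$, and
$$m:=\big\lceil\epsilon\,(3D)^{1/(\epsilon-\kappa)}\big\rceil,\qquad M:=\binom{m+\epsilon}{\epsilon},\qquad M':=D\binom{m+\kappa}{\kappa}.$$
We have $M/M'\geq (m/\epsilon)^{\epsilon-\kappa}/D\geq 3$, and
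$$m\leq M\leq(m+1)^\epsilon\leq(6N)^N D^{\epsilon/(\epsilon-\kappa)}.$$

We work in the ring $A=\OO(Z\times\Aff^r)$. By Lemma \ref{lline}, some $\epsilon$ of the coordinates $x_j$ are algebraically independent over $K'_0$. Let $\mu_1,\dots,\mu_M$ be the monomials of degree at most $m$ in these coordinates. They are linearly independent over the constants of $v$, so their Wronskian matrix $(v^i\mu_\alpha)_{0\leq i<M,\,\alpha}$ has a non-zero determinant. As $v$ raises degrees by at most $d$, the entries of this matrix lie in $A_{\leq b}$, with $b=(d+1)M$.

By Lemma \ref{lsiegel} there are $c_1,\dots,c_M\in A_{\leq(N+r)b}$, not all zero, such that the elements
$$R_i:=\sum_\alpha c_\alpha\,v^i(\mu_\alpha)\in A$$
vanish for $0\leq i<M'$. Since the Wronskian is non-zero, there is an index $j<M$ such that $R_j\neq 0$. This element is represented by a polynomial in $(x,u)$ of degree at most $(N+r+1)b\leq C_0D^{\epsilon/(\epsilon-\kappa)}$.

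Let $Y\subset Z$ be as in the statement. We claim that \emph{all} the $R_i$ vanish on $Y\times\Aff^r$. The vector field $v$ acts on $L=\CC(Y\times\Aff^r)$, and its constants contain the field
$$P:=\CC\big(u_1,\dots,u_r,\ u_1x_2-u_2x_1,\dots,u_1x_r-u_rx_1\big).$$
The $2r-1$ generators of $P$ are algebraically independent, because $x_1,\dots,x_r$ are so on $Y$. The generic fibre of the corresponding morphism $Y\times\Aff^r\to\Aff^{2r-1}$ is a $P$-subvariety of $\Aff^N_P$ of dimension $\dim Y-r+1\leq\kappa$. It is a linear section of $Y_P$, and so has degree at most $D$. By Chardin's bound (see Appendix), the images of the $\mu_\alpha$ in $L$ span a $P$-vector space of dimension at most $D\binom{m+\kappa}{\kappa}=M'$.

A fortiori, their span over the constants of $L$ has dimension $h\leq M'$. This span is killed by a monic operator $v^h+a_{h-1}v^{h-1}+\dots+a_0$ with coefficients in $L$, given by the Wronskian of a basis. Hence each $v^i$ acts on it as an $L$-linear combination of $1,v,\dots,v^{h-1}$. In $L$, each $R_i$ is therefore a linear combination of $R_0,\dots,R_{h-1}$, which are zero. This proves the claim.

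We finish by taking for $R$ the coefficient in $R_j$ of a monomial in $u$, chosen to be non-zero on $Z$. \hfill $\Box$\\

Recall that $\omega_k(D)$ is the least degree of a hypersurface not containing $X$ and containing all the invariant subvarieties of dimension at most $k$ and degree at most $D$. We set $\omega_k(D)=\infty$ if there is none.

\begin{thm}\label{tA}
Let $\F$ be a foliation of rank $r$ on $X$, let $e=e(X)$, and let $r\leq k<e$. There is a constant $C$ such that, for all $D\geq 1$,
$$\omega_k(D)\leq C\,D^{\frac{e-r+1}{e-k}}.$$
\end{thm}

\textit{Proof.} Apply Proposition \ref{pkey} to $Z=U$ in any chart, and use the comparison of degrees in \S\ref{seccharts}. \hfill $\Box$\\

For $k=r$ the exponent is $1+\frac{1}{e-r}$, and we get the following version of the Darboux--Jouanolou theorem in arbitrary codimension.

\begin{cor}\label{cJ}
Let $t\geq 1$ be an integer. If $\omega_r(D)/D^{1+1/t}$ is unbounded, then $\F$ has at least $n-r-t+1$ algebraically independent rational first integrals.
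\end{cor}

\textit{Proof.} By Theorem \ref{tA} we must have $e-r<t$. \hfill $\Box$

\subsection{The exponent is optimal}\label{secsharp}

Let $1\leq r\leq k<e$ be integers, and put again $\epsilon=e-r+1$ and $\kappa=k-r+1$. We consider
$$X=(\PP^1)^\epsilon\times\PP^\epsilon\times\PP^{r-1},$$
with affine coordinates $z_1,\dots,z_\epsilon$ and $\lambda_1,\dots,\lambda_\epsilon$ on the first two factors. We let $\F$ be spanned by $\sum\lambda_iz_i\partial_{z_i}$ and by the tangent bundle of the third factor. Its first integrals are the functions of $\lambda$, so that $e(X)=e$.

\begin{thm}\label{tsharp}
For this foliation, there is a constant $C$ such that $\omega_k(D)\geq C^{-1}D^{\frac{e-r+1}{e-k}}$ for all large $D$.
\end{thm}

For a subspace $\Lambda\subset\QQ^\epsilon$, we denote by $\hgt(\Lambda)$ the covolume of the lattice $\Lambda\cap\ZZ^\epsilon$, and by $\overline\Lambda\subset\FF_p^\epsilon$ the reduction of this lattice modulo a prime $p$. We need the following lemma, in which the constants depend only on $\epsilon$.

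\begin{lem}\label{llift}
For $p$ large, at least half of the $\kappa$-dimensional subspaces $V\subset\FF_p^\epsilon$ are of the form $\overline\Lambda$, with $\hgt(\Lambda)\leq Cp^{\kappa(\epsilon-\kappa)/\epsilon}$.
\end{lem}

\textit{Proof.} The preimage of $V$ in $\ZZ^\epsilon$ is a lattice of covolume $p^{\epsilon-\kappa}$. Let $w_1,\dots,w_\epsilon$ be independent vectors realizing its successive minima. By Minkowski's second theorem, $|w_1|\cdots|w_j|\leq Cp^{j(\epsilon-\kappa)/\epsilon}$ for all $j$. If $w_1,\dots,w_\kappa$ are independent modulo $p$, we take for $\Lambda$ their span.

Otherwise, let $j\leq\kappa$ be the first index such that $w_1,\dots,w_j$ are dependent modulo $p$, and let $\Lambda'$ be their span over $\QQ$. They generate a subgroup of $\Lambda'\cap\ZZ^\epsilon$ of index divisible by $p$, so $\hgt(\Lambda')\leq Cp^{j(\epsilon-\kappa)/\epsilon-1}$. By Schmidt's theorem (see Appendix) there are at most $Cp^{j(\epsilon-\kappa)-\epsilon}$ possibilities for $\Lambda'$. Moreover, $V$ contains a hyperplane of $\overline{\Lambda'}$. There are at most $2p^{j-1}$ such hyperplanes, and each of them lies in a proportion at most $p^{-(j-1)(\epsilon-\kappa)}$ of all the $V$'s. The product of these three numbers is $2Cp^{j-1-\kappa}\leq 2C/p$. Summing over $j$, we see that the proportion of the $V$'s in this second case tends to $0$. \hfill $\Box$\\

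\textit{Proof of Theorem \ref{tsharp}.} Let $\Lambda\subset\QQ^\epsilon$ be of dimension $\kappa$, and let $T_\Lambda\subset\Gm^\epsilon$ be the subtorus with Lie algebra $\Lambda_\CC$. For any $z\in\Gm^\epsilon$ and any non-zero $\lambda\in\Lambda_\CC$, the closure of
$$zT_\Lambda\times\{\lambda\}\times\PP^{r-1}$$
is invariant, of dimension $k$. Its degree is at most $C\hgt(\Lambda)$, because the multidegrees of $T_\Lambda$ in $(\PP^1)^\epsilon$ are the absolute values of the Pl\"ucker coordinates of $\Lambda\cap\ZZ^\epsilon$.

Take an equation of a hypersurface realizing $\omega_k(D)$, and expand it in the variables other than $\lambda$. Any non-zero coefficient is a polynomial $G(\lambda)$, of degree at most $\omega_k(D)$, which vanishes on $\Lambda_\CC$ whenever $\hgt(\Lambda)\leq D/C$. These are linear conditions defined over $\QQ$, so we may assume that $G$ has coprime integer coefficients. For $D$ large, Bertrand's postulate provides a prime $p$ such that the bound of Lemma \ref{llift} is at most $D/C$, while
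$$q:=p^\kappa\geq C^{-1}D^{\epsilon/(\epsilon-\kappa)}.$$
The reduction $\overline G$ is non-zero, and vanishes on $V\otimes\FF_q$ for at least half of the $\kappa$-dimensional subspaces $V\subset\FF_p^\epsilon$.

A basis of $\FF_q$ over $\FF_p$ identifies $\FF_q^\epsilon$ with the set of $\epsilon\times\kappa$ matrices over $\FF_p$. At least half of these have rank $\kappa$, and their column spans are equidistributed among the $V$'s. A matrix with column span $V$ is a point of $V\otimes\FF_q$. Therefore $\overline G$ vanishes on at least a quarter of $\FF_q^\epsilon$. As a non-zero polynomial $\overline G$ has at most $q^{\epsilon-1}\deg\overline G$ zeros in $\FF_q^\epsilon$, we get $\omega_k(D)\geq q/4$. \hfill $\Box$

\begin{rmk}\emph{These examples have first integrals. We do not claim that Theorem \ref{tA} remains optimal under the further assumption $e=n$. For $k=n-1$ it does not, as there are then only finitely many invariant hypersurfaces.}
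\end{rmk}

\section{Counting special subvarieties}\label{seccount}

In this section we iterate Proposition \ref{pkey} in order to prove the following.

\subsection{The statement}

\begin{thm}\label{tB}
Let $\F$ be a foliation of rank $r$ on $X$, and let $k\geq r$. There is a constant $C$ such that, for all $c\geq 0$ and $D\geq 1$,
$$\sum_Y\deg Y\ \leq\ C\,D^{(k-r+2)c},$$
where the sum is over the $k$-special subvarieties $Y$ of codimension $c$ with $\ell(Y)\leq D$.
\end{thm}

The difficulty is that the hypersurfaces of Proposition \ref{pkey} have components which are not invariant. We will cut such a component by a derivative of one of its equations, and for this we need reduced equations of small degree.

\begin{lem}\label{ltang}
Let $U$ be a chart, and let $Z\subset U$ be a subvariety which is an irreducible component of the zero set in $\Aff^N$ of a family of polynomials of degree at most $a$. If $Z$ is not invariant, there is a polynomial of degree at most $Na+d$ which is non-zero on $Z$, and vanishes on all the invariant subvarieties contained in $Z$.
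\end{lem}

\textit{Proof.} Homogenizing the polynomials, we get an ideal $\fa\subset\OO_{\PP^N}$ such that $\fa(a)$ is globally generated. Let $t\leq N$ be its log canonical threshold at the generic point of $Z$, and let $\mm$ be the maximal ideal of the local ring of $\PP^N$ at this point. There, the multiplier ideal $\JJ(\fa^t)$ is proper, radical, and contains a power of $\fa$, so it equals $\mm$. The sheaf $\JJ(\fa^t)(Na)$ is globally generated (see Appendix). Hence $\mm$ is generated by polynomials of degree at most $Na$.

Each map $f\mapsto v_i(f)_{|Z}$ is a linear form on $\mm/\mm^2$, and one of them is non-zero since $Z$ is not invariant. So there are an index $i$ and a polynomial $f$ of degree at most $Na$, vanishing on $Z$, such that $v_i(f)$ is non-zero on $Z$. The polynomial $v_i(f)$ has the required properties. \hfill $\Box$

\subsection{The induction}

\textit{Proof of Theorem \ref{tB}.} As finitely many charts cover $X^\circ$, we may work in one chart $U$. Put $\theta=k-r+2$, and let $\Sigma$ be the set of the invariant subvarieties of $U$ of dimension at most $k$ and degree at most $D$. We say that a subvariety $Z\subset U$ is \emph{small} if it lies in an invariant subvariety $Z'$ with $e(Z')\leq k$. We say that a polynomial is \emph{adapted} to $Z$ if it is non-zero on $Z$, and vanishes on all the members of $\Sigma$ which are contained in $Z$.

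We construct finite sets $\cS_j$ of subvarieties of codimension $j$ in $U$, together with, for each $Z\in\cS_j$ which is not small, an adapted polynomial $R_Z$ of degree at most $C_j'D^\theta$. Here $C_j'$ is independent of $D$ and $Z$. We start with $\cS_0=\{U\}$, and we let $\cS_{j+1}$ consist of the irreducible components of the $Z\cap\{R_Z=0\}$, for $Z\in\cS_j$ not small. It remains to define $R_Z$ for such a $Z$, and there are three cases.

\smallskip
\noindent\textsf{Case 1: $Z$ is invariant.} Then $e(Z)>k$, and Proposition \ref{pkey} provides $R_Z$, since
$$\frac{e(Z)-r+1}{e(Z)-k}=1+\frac{k-r+1}{e(Z)-k}\leq\theta.$$

In the other two cases we consider the set $\mathcal{A}$ of \emph{all} the members of $\cS_0\cup\dots\cup\cS_{j-1}$ which contain $Z$. None of them is small, so $R_{Z'}$ is defined for each $Z'\in\mathcal{A}$.

\smallskip
\noindent\textsf{Case 2: $Z$ is not invariant, and $R_{Z'}$ is non-zero on $Z$ for some $Z'\in\mathcal{A}$.} Then $R_{Z'}$ is adapted to $Z$, and we take $R_Z=R_{Z'}$.

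\smallskip
\noindent\textsf{Case 3: $Z$ is not invariant, and $R_{Z'}$ vanishes on $Z$ for all $Z'\in\mathcal{A}$.} We claim that $Z$ is an irreducible component of the common zero set of these polynomials in $U$. If not, this set contains a subvariety $W\supsetneq Z$, of some codimension $i<j$ in $U$. Suppose that $W\subset Z_l$ with $Z_l\in\cS_l$ and $l\leq i$, as is the case for $l=0$. Then $Z_l\in\mathcal{A}$, so $R_{Z_l}$ vanishes on $W$, and $W$ lies in a member of $\cS_{l+1}$. By induction $W$ lies in a subvariety of codimension $i+1$, which is absurd. This proves the claim. We can thus apply Lemma \ref{ltang} to the $R_{Z'}$ together with fixed equations of $U$, and this provides $R_Z$.

\smallskip
The construction is complete, and B\'ezout's theorem gives
$$\sum_{Z\in\cS_c}\deg Z\leq\deg U\cdot C_0'\cdots C_{c-1}'\cdot D^{\theta c}.$$
Now let $Y\subset U$ be $k$-special, of codimension $c$, with $\ell(Y)\leq D$. The members of $\Sigma$ contained in $Y$ are Zariski dense in $Y$. Suppose that $Y\subset Z$ with $Z\in\cS_j$ and $j<c$. By maximality of $Y$, the subvariety $Z$ is not small. Hence $R_Z$ is defined, it vanishes on $Y$, and $Y$ lies in a member of $\cS_{j+1}$. By induction $Y\in\cS_c$, and the theorem follows. \hfill $\Box$

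\begin{rmk}\label{rlower}\emph{In the example of \S\ref{secsharp}, the closure of $\Gm^\epsilon\times\Lambda_\CC\times\PP^{r-1}$ is $k$-special, of codimension $c=\epsilon-\kappa$, and has $\ell\leq C\hgt(\Lambda)$. It is maximal because, on any larger subvariety, the functions $\lambda_i$ span a $\QQ$-vector space of dimension greater than $\kappa$. By Schmidt's theorem, the sum in Theorem \ref{tB} is then at least $C^{-1}D^{c+\kappa}$ for large $D$, to be compared with our bound $CD^{c(1+\kappa)}$. So Theorem \ref{tB} is optimal for $c=1$, for all $r$ and $k$. For $c\geq 2$ we do not know the true exponent.}
\end{rmk}

\section{Foliations with simple zeros}\label{secsimple}

In this section $X$ is smooth of dimension $n\geq 2$, and $\F$ is given, as in \cite{TV}, by a line bundle $\LL$ and a morphism $s:\LL\to T_X$. We assume that $s$ has \emph{simple zeros}, which means that at each zero $p$ the linear part $A_p$ of a local generator $v$ of $\F$ is invertible. We also assume that
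$$\NN:=\det T_X\otimes\LL^{-1}$$
is ample, or that its dual is. This second assumption always holds on $\PP^n$, where a foliation of degree $d$ has $\NN=\OO(n+d)$.

\subsection{Branches and residues}

Let $p$ be a zero. We say that two eigenvalues of $A_p$ are \emph{positively commensurable} if their ratio lies in $\QQ_{>0}$, and we call \emph{rays} the equivalence classes for this relation.

The derivation $v$ acts on the finite dimensional algebras $\OO_{X,p}/\mm_p^j$, and so has a Jordan decomposition on $\widehat\OO_{X,p}$. Its semisimple part $v_s$ is a derivation, which preserves every ideal preserved by $v$, and which can be written $\sum\lambda_iz_i\partial_{z_i}$ in suitable formal coordinates. For a ray $\rho$, we let $W_\rho$ be the formal submanifold defined by the equations $z_i=0$ for $\lambda_i\notin\rho$.

\begin{df}
We denote by $\delta(\F)$ the maximum of $\dim W_\rho$, over all zeros and all rays (and we set $\delta(\F)=0$ if there is no zero). It is the largest number of positively commensurable eigenvalues at one zero, counted with multiplicities.
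\end{df}

\begin{lem}\label{lbranch}
Let $\gamma:\widehat\OO_{X,p}\to\CC[[w]]$ be the normalization of a branch at $p$ of an algebraic trajectory, and let $\nu$ be its multiplicity.
\begin{enumerate}
\item The branch is contained in $W_\rho$ for some ray $\rho$.
\item On the branch we have $v=\big(\frac{\lambda}{\nu}w+O(w^2)\big)\partial_w$, where $\lambda$ is an eigenvalue of $A_p$.
\end{enumerate}
\end{lem}

\textit{Proof.} Both $v$ and $v_s$ preserve the kernel of $\gamma$, and induce derivations $b(w)\partial_w$ and $a(w)\partial_w$ of $\CC((w))$. They also preserve $\mm_p$. By applying them to an element $f\in\mm_p$ such that $\gamma(f)$ has the minimal order $\nu$, we see that $a,b\in w\CC[[w]]$. If $\gamma(z_i)\neq 0$, the equation $v_s(z_i)=\lambda_iz_i$ gives $\lambda_i=a'(0)\ord\gamma(z_i)$. This proves (1). The coefficient of $w^\nu$ in $\gamma(f)$ is a non-zero linear form on $\mm_p/\mm_p^2$, and it is an eigenvector of $A_p$ with eigenvalue $\nu b'(0)$. This proves (2). \hfill $\Box$

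\begin{lem}\label{lres}
There is a constant $C_1$ such that every algebraic trajectory $\Gamma$ satisfies
$$\deg\Gamma\leq C_1\sum_{p}\mult_p\Gamma,$$
where the sum is over the zeros of $s$.
\end{lem}

\textit{Proof.} Contraction embeds $\NN^{-1}=\LL\otimes\Omega^n_X$ in $\Omega_X^{n-1}$, with local frames $\eta=\iota_v\Omega$, where $\Omega$ is a local volume form. The Lie derivative satisfies $L_v\eta=\dv(v)\,\eta$, and also $L_{fv}\eta=fL_v\eta$ because $\iota_v\eta=0$. It therefore defines a connection on $\NN^{-1}$ along $\F$. On the normalization of $\Gamma$, where $v=b(w)\partial_w$, we get a meromorphic connection with connection form $\dv(v)\,dw/b(w)$. Its poles lie over the zeros of $s$. By the residue theorem and Lemma \ref{lbranch}(2),
$$\NN\cdot\Gamma=\sum_p\ \sum_{\gamma}\nu_\gamma\,\frac{\mathrm{tr}A_p}{\lambda_\gamma},$$
where $\gamma$ runs over the branches of $\Gamma$ at $p$. The ratios $\mathrm{tr}A_p/\lambda_\gamma$ take finitely many values, and $\deg\Gamma\leq C|\NN\cdot\Gamma|$ by our assumption on $\NN$. \hfill $\Box$

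\subsection{The closure of the algebraic trajectories}

\begin{thm}\label{tC}
Under the assumptions of this section, let $Y$ be an irreducible component of the Zariski closure of the union of all the algebraic trajectories.
\begin{enumerate}
\item There are a zero $p\in Y$ and a ray $\rho$ such that $W_\rho$ contains a formal component of $Y$ at $p$. In particular, $\dim Y\leq\delta(\F)$.
\item If $\delta(\F)\leq 2$, then the algebraic trajectories have bounded degree, and only finitely many of them are isolated.
\end{enumerate}
\end{thm}

\textit{Proof.} Let $y=\dim Y\geq 1$, and suppose that (1) fails. Then, for all $p\in Y$ and all $\rho$, the local ring $B_{p,\rho}$ of the formal intersection $Y\cap W_\rho$ has dimension at most $y-1$. Fix an integer $a>C_1$. For a section of $\OO_Y(m)$, having zero image in all the $B_{p,\rho}/\mm_p^{am}B_{p,\rho}$ amounts to $O(m^{y-1})$ linear conditions. So, for $m$ large, some non-zero section $\sigma$ satisfies them.

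The algebraic trajectories contained in $Y$ are dense in $Y$, so $\sigma$ is non-zero on one of them, say $\Gamma$. By Lemma \ref{lbranch}(1), $\sigma$ vanishes to order at least $am\nu$ on each branch of $\Gamma$ of multiplicity $\nu$ through a zero. With Lemma \ref{lres} this gives
$$m\deg\Gamma\ \geq\ am\sum_p\mult_p\Gamma\ \geq\ \frac{a}{C_1}\,m\deg\Gamma,$$
a contradiction. This proves (1).

If $\delta(\F)\leq 2$, each of the finitely many components $Y$ is either an algebraic trajectory, or an invariant surface containing infinitely many of them. In the second case, Jouanolou's theorem shows that $\F$ is algebraically integrable on $Y$. The trajectories in $Y$ are then not isolated. All but finitely many of them are general fibres of a rational map from $Y$ to a curve, so their degrees are bounded. \hfill $\Box$

\begin{rmk}\emph{Each non-contracted component of an $\F$-equivariant stable map, in the sense of \cite{TV}, covers an algebraic trajectory. So when $\delta(\F)\leq 2$, the classes of these stable maps, of all genera, are sums of classes taken from one finite set. On $\PP^3$ this applies to every foliation with simple zeros, unless the three eigenvalues at some zero are proportional to positive integers.}
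\end{rmk}

\section{Applications}

We end with two consequences of Theorem \ref{tB}. The singularities of $\F$ are again arbitrary.

\subsection{Integrable members of a family}

Lins Neto \cite{LN} found pencils of plane foliations containing infinitely many algebraically integrable members, with leaves of unbounded degree. The following says how frequent such members can be, in any dimension and rank.

\begin{cor}\label{cfam}
Let $\pi:X\to T$ be a morphism onto a curve, with irreducible general fibre. Assume that $\F$ is tangent to the fibres of $\pi$, and is not algebraically integrable on $X$. Then there are at most $CD^2$ irreducible fibres on which $\F$ is algebraically integrable with general leaf of degree at most $D$.
\end{cor}

\textit{Proof.} Such a fibre is $r$-special and of codimension one. \hfill $\Box$\\

The exponent is attained by the pencil $x\partial_x+\lambda y\partial_y$, whose integrable members are given by $\lambda\in\PP^1(\QQ)$.

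\subsection{The Zeta function of the isolated trajectories}\label{seczeta}

For a one dimensional foliation $\F$ on $X$, we consider the product
$$\zeta_\F(z):=\prod_\Gamma\big(1-z^{\deg\Gamma}\big)^{-1},$$
taken over the isolated algebraic trajectories.

\begin{thm}\label{tzeta}
The product $\zeta_\F$ converges for $|z|<1$. If there are finitely many isolated trajectories, for instance in the situation of Theorem \ref{tC}(2), it is a rational function. Otherwise the unit circle is a natural boundary for it.
\end{thm}

\textit{Proof.} By Theorem \ref{tB} there are $O(D^{2n-2})$ isolated trajectories of degree at most $D$, so the product converges on the unit disc. Its Taylor coefficients are integers. If it has infinitely many factors, then $(1-z)^j\zeta_\F(z)$ tends to infinity as $z\to 1^-$, for every $j$. Hence $\zeta_\F$ is not rational, and we conclude by the P\'olya--Carlson theorem (see Appendix). \hfill $\Box$\\

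\noindent\textbf{An example.} The second alternative does occur. Consider the foliation on $\PP^3$ given, in affine coordinates $(t,y,a)$, by the quadratic vector field
$$t\,\partial_t+\big((t-a)y+1\big)\partial_y.$$
Outside $t=0$, its trajectories in $\CC^3$ are the graphs of the solutions of $ty'=(t-a)y+1$, with $a$ constant. Two solutions differ by a multiple of the transcendental function $e^tt^{-a}$. For given $a$ there is thus at most one algebraic solution. Being unique, it is rational, and so it is a Laurent polynomial $\sum c_it^{-i}$. The equation gives $c_i=0$ for $i\leq 0$, $c_1=-1$, and $c_{i+1}=(a-i)c_i$ for $i\geq 1$. This recursion stops exactly when $a$ is a positive integer. We obtain one algebraic trajectory of degree $a+1$ for each integer $a\geq 1$. These are the only ones meeting the open set $\{t\neq 0\}$ of $\CC^3$, and as there are countably many of them, they are isolated.

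\section{Appendix: results used in the text}

We state here the classical results on which the proofs rely.\\

\emph{Chardin's bound} (\cite{Ch}). Let $Y\subset\Aff^N$ be a subvariety of dimension $j$ over a field of characteristic zero. The restrictions to $Y$ of the polynomials of degree at most $m$ form a vector space of dimension at most $\deg(Y)\binom{m+j}{j}$.\\

\emph{Multiplier ideals} (\cite[Ch. 9]{La}). Let $\fa\subset\OO_{\PP^N}$ be a non-zero ideal, and let $\eta$ be a point of its zero scheme, not necessarily closed. The log canonical threshold of $\fa$ at $\eta$ is the least $t$ such that $\JJ(\fa^t)_\eta$ is a proper ideal. It is at most $N$, and for this value of $t$ the ideal $\JJ(\fa^t)_\eta$ is radical. If $\fa(a)$ is globally generated, Nadel's theorem states that $H^i(\PP^N,\JJ(\fa^t)(m))=0$ for $i>0$ and $m+N+1>ta$. By Castelnuovo--Mumford regularity, $\JJ(\fa^t)(m)$ is then globally generated for all $m\geq ta$.\\

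\emph{Schmidt's theorem} (\cite{Sc}). For $0<j<\epsilon$, the number of $j$-dimensional subspaces $\Lambda\subset\QQ^\epsilon$ with $\hgt(\Lambda)\leq B$ is asymptotic to a positive constant times $B^\epsilon$.\\

\emph{Jouanolou's theorem} (\cite{Jo}). A foliation of codimension one on a smooth projective variety which has infinitely many invariant hypersurfaces has a non-constant rational first integral. By resolution of singularities, the same holds on any projective variety.\\

\emph{The P\'olya--Carlson theorem} (\cite{Carl}). A power series with integer coefficients which converges on the unit disc either is a rational function, or has the unit circle as a natural boundary.

\end{document}
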